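\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\bT}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ev}{ev}

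\begin{document}

\title[Common divisors of integer parts of powers]{Common divisors of integer parts of powers of algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ and $\beta$ be distinct real algebraic numbers greater than $1$, and assume that no power of $\alpha$ is a Pisot or a Salem number. We prove that $\gcd(\fl{\alpha^n},\fl{\beta^n})=e^{o(n)}$. In particular, there are only finitely many $n$ for which one of these two integers divides the other. These are the analogues, for integer parts, of the gcd theorem of Bugeaud, Corvaja, and Zannier and of the quotient theorem of Corvaja and Zannier. We also treat arbitrary linear recurrences with real algebraic terms, coprime polynomials in several integer parts, and nested integer parts.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha>1$ and $\xi\ge1$ be real algebraic numbers, and consider the integers $\fl{\xi\alpha^n}$, $n\ge1$. We call the pair $(\xi,\alpha)$ \emph{exceptional} if there are integers $L\ge1$ and $r\ge0$ such that $\alpha^L$ is a Pisot or a Salem number and $\xi\alpha^r$ lies in $\Q(\alpha^L)$. Rational integers greater than $1$ count as Pisot numbers. For such a pair and $n\equiv r \pmod L$, the integer $\fl{\xi\alpha^n}$ differs by a bounded amount from the trace of $\xi\alpha^n$, so it can be studied by means of linear recurrences.

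Much less is known for the other pairs, such as $(1,3/2)$ or $(\sqrt2,10)$. Even the existence of infinitely many composite terms has been established only in special cases; see \cite{FS67,DN05,Du06}. Luca and Mignotte \cite{LM09} applied linear forms in logarithms and the Subspace Theorem to the arithmetic of the integer nearest to $\alpha^n$. Here we compare two or more such sequences. Let $(\eta,\beta)$ be a second pair. We ask:

\begin{itemize}
\item[A.] Is the greatest common divisor of $\fl{\xi\alpha^n}$ and $\fl{\eta\beta^n}$ subexponential in $n$?
\item[B.] Can $\fl{\xi\alpha^n}$ divide $\fl{\eta\beta^n}$ for infinitely many $n$?
\item[C.] Do coprime polynomials take almost coprime values at the points $(\fl{\alpha_1^n},\ldots,\fl{\alpha_s^n})$?
\item[D.] Can $\eta\beta^n\fl{\xi\alpha^n}^d$ be exponentially close to an integer infinitely often?
\end{itemize}

Without the integer parts, these questions are classical. Regarding Question A, Bugeaud, Corvaja, and Zannier \cite{BCZ03} proved that $\gcd(a^n-1,b^n-1)=e^{o(n)}$ for multiplicatively independent integers $a,b\ge2$. Question B corresponds to Pisot's problem on quotients of linear recurrences. It was solved by van der Poorten \cite{vdP88} when the quotient is an integer for every $n$, and by Corvaja and Zannier \cite{CZ02} when this is assumed only for infinitely many $n$; see also \cite{NR26}. The analogue of Question C for points with $S$-unit coordinates was answered by Corvaja and Zannier \cite{CZ05} in two variables and by Levin \cite{Le19} in general. Their results have been extended to coefficients of small height \cite{GW20}, to coordinates which are almost $S$-units \cite{Lu05,Xi21,No26}, and to integral points with respect to numerically equivalent divisors \cite{WY21}. The case $d=0$ of Question D is Mahler's problem, treated in \cite{Ma57,CZ04,KMN19}.

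The gcd theorems just quoted do not cover $\fl{(3/2)^n}$. This integer is far from being an $S$-unit, since its $S$-part is $e^{o(n)}$. Its difference with $(3/2)^n$ is bounded, but has logarithmic height $n\log2$, so it cannot be absorbed in a coefficient of small height. For rational numbers $1<\alpha<\beta$, one may instead regard $\fl{\beta^n}/\fl{\alpha^n}$ as a rational approximation to $(\beta/\alpha)^n$ and apply the Main Theorem of \cite{CZ04}. This leads to a bound of about $\beta^{n/2}$ for the greatest common divisor, which says nothing when $\beta\ge\alpha^2$. As far as we know, Questions A and B have not been answered even for $\fl{(3/2)^n}$ and $\fl{(5/2)^n}$. We settle both.

\begin{theorem}\label{thm:powers}
Let $\alpha,\beta>1$ and $\xi,\eta\ge1$ be real algebraic numbers. Assume that at least one of the pairs $(\xi,\alpha)$ and $(\eta,\beta)$ is not exceptional. Let $\eps>0$.
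\begin{itemize}
\item[(i)] Unless $\alpha=\beta$ and $\xi/\eta$ is rational, every sufficiently large $n$ satisfies
$$
\gcd(\fl{\xi\alpha^n},\fl{\eta\beta^n})\le e^{\eps n}.
$$
\item[(ii)] If $\alpha$ and $\beta$ are multiplicatively independent, then all but finitely many pairs $(m,n)$ of positive integers satisfy
$$
\gcd(\fl{\xi\alpha^m},\fl{\eta\beta^n})\le e^{\eps\max\{m,n\}}.
$$
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:quotient}
Under the assumptions of Theorem~\ref{thm:powers}~(i), the quotient $\fl{\eta\beta^n}/\fl{\xi\alpha^n}$ is an integer for only finitely many $n$.
\end{corollary}

Part (i) needs no multiplicative independence. It applies to $\fl{(3/2)^n}$ and $\fl{(9/4)^n}$, and to the decimal truncations $\fl{10^n\sqrt2}$ and $\fl{10^n\sqrt3}$.

Neither restriction in (i) can be dropped. We have $\fl{2^{n+1}\sqrt2}=2\fl{2^n\sqrt2}$ for infinitely many $n$, because $\sqrt2$ has infinitely many binary digits equal to $0$. If $\varphi$ is the golden ratio and $n$ is odd, then $\fl{\varphi^n}$ is the $n$-th Lucas number, and it divides $\fl{\varphi^{3n}}$. When both pairs are exceptional, we can split the indices into finitely many arithmetic progressions such that, on each of them, either one of the pairs ceases to be exceptional or both integer parts are bounded perturbations of simple rational recurrences. In the second case Levin's results \cite{Le19} apply.

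Theorem~\ref{thm:powers} is deduced from a statement on general recurrences. By a \emph{real recurrence} we mean a sequence $(U_n)_{n\ge0}$ of real numbers given by
$$
U_n=P_1(n)\alpha_1^n+\cdots+P_t(n)\alpha_t^n,
$$
where the roots $\alpha_i$ are distinct non-zero algebraic numbers and the $P_i$ are non-zero polynomials with algebraic coefficients. We call it \emph{exceptional} if there are integers $L,q\ge1$, $r\ge0$, and a recurrence of integers $(A_n)_{n\ge0}$ such that all the roots of $(U_{Ln+r}-A_n/q)_{n\ge0}$ have modulus at most $1$. For $U_n=\xi\alpha^n$ this agrees with the previous definition, as we check in Section~\ref{sec:3}.

\begin{theorem}\label{thm:main}
Let $(U_n)_{n\ge0}$ and $(V_n)_{n\ge0}$ be real recurrences, the first of which is not exceptional. For every $\eps>0$ there exist $\delta>0$ and $N_0$ with the following property. Let $m,n$ be positive integers with $N:=\max\{m,n\}\ge N_0$, and let $x,y$ be non-zero integers such that
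$$
|x-U_m|\le e^{\delta N}\quad\text{and}\quad|y-V_n|\le e^{\delta N}.
$$
Then
$$
\gcd(x,y)\le e^{\eps N}\quad\text{or}\quad\gcd(x,y)\ge e^{-\eps N}\max\{|x|,|y|\}.
$$
If $y=V_n$, then the first inequality holds.
\end{theorem}

Thus $x$ and $y$ are either almost coprime or almost equal to their greatest common divisor. The last assertion shows, for example, that the greatest common divisor of $\fl{(3/2)^n}$ with $2^n-1$, or with the $n$-th Fibonacci number, is $e^{o(n)}$.

We turn to Question C. Again, no multiplicative independence is assumed.

\begin{theorem}\label{thm:poly}
Let $\alpha_1,\ldots,\alpha_s$ be distinct real algebraic numbers greater than $1$, none of which is an algebraic integer, and put $\bx_n=(\fl{\alpha_1^n},\ldots,\fl{\alpha_s^n})$. Let $F,G$ be non-zero polynomials in $\Z[X_1,\ldots,X_s]$ which are coprime over $\Q$, and let $\eps>0$. For every sufficiently large $n$, the integers $F(\bx_n)$ and $G(\bx_n)$ are non-zero and
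$$
\gcd(F(\bx_n),G(\bx_n))\le e^{\eps n}.
$$
\end{theorem}

Our last result concerns Question D. We write $\Vert\cdot\Vert$ for the distance to $\Z$.

\begin{theorem}\label{thm:nested}
Let $(U_n)_{n\ge0}$ and $(V_n)_{n\ge0}$ be real recurrences, neither of which is exceptional. Let $d\ge1$ be an integer and let $\eps>0$. Then every sufficiently large $n$ satisfies
$$
\bigl\Vert V_n\fl{U_n}^d\bigr\Vert>e^{-\eps n}.
$$
\end{theorem}

All these results are ineffective. They rest on the following observation. An exponentially small value of $|x-U_n|$ would give a solution to the inequality in the Subspace Theorem, while a bounded value puts us exactly on the border of that inequality. The same is true of the monomials in $x$ and in the powers of the roots, so any further gain is decisive. An algebraic relation, an unusually small polynomial value, and a large common divisor each provide such a gain. The outcome is Theorem~\ref{thm:free}, according to which integer parts behave like independent variables.

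Section~\ref{sec:2} contains this result and the proof of Theorem~\ref{thm:main}. We derive Theorem~\ref{thm:powers} and Corollary~\ref{cor:quotient} in Section~\ref{sec:3}, and Theorems~\ref{thm:poly} and~\ref{thm:nested} in Section~\ref{sec:4}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:2}

Let $K\subset\C$ be a Galois number field and let $S$ be a finite set of places of $K$ containing the archimedean ones. For a place $v$ above $p\le\infty$, put $|a|_v=|\mathrm N_{K_v/\Q_p}(a)|_p^{1/[K:\Q]}$. The product formula holds, and the height of $a$ is $h(a)=\sum_v\log\max\{1,|a|_v\}$. For $\sigma$ in $\Gal(K/\Q)$, let $v(\sigma)$ be the archimedean place defined by the embedding $\sigma^{-1}$. Every archimedean place is of this form, and there is $\kappa>0$ such that
\begin{equation}\label{eq:conj}
|\sigma(a)|_{v(\sigma)}=|a|^{\kappa}\quad\text{for $a\in K$}.
\end{equation}
We set $v_0=v(\mathrm{id})$.

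We argue with sequences of counterexamples, and an ultrafilter spares us repeated extractions of subsequences. Fix a sequence $(N_j)_{j\ge1}$ of positive numbers tending to infinity and a non-principal ultrafilter $\omega$ on the positive integers. The words ``almost all $j$'' and the symbol $\lim_\omega$ refer to $\omega$. Let $\cK$ be the set of sequences $a=(a_j)$ in $K$ for which $\lim_\omega h(a_j)/N_j$ is finite, two sequences being identified if they agree for almost all $j$. It is a field. The sequences for which this limit is zero form a subfield $k$, which contains $K$. For $v\in S$ and $a\in\cK$, put
$$
\ell_v(a)=\lim_\omega\frac{\log|a_j|_v}{N_j}.
$$
This is a real number if $a\ne0$, and $\ell_v(0)=-\infty$. We have
$$
\ell_v(ab)=\ell_v(a)+\ell_v(b),\qquad\ell_v(a+b)\le\max\{\ell_v(a),\ell_v(b)\},
$$
and $\ell_v$ vanishes on $k^*$. The places outside $S$ are treated together: for $a_1,\ldots,a_t$ in $\cK$, not all zero, we define the real number
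$$
\ell_*(a_1,\ldots,a_t)=\lim_\omega\frac1{N_j}\sum_{v\notin S}\log\max_{1\le i\le t}|a_{i,j}|_v.
$$
The set $\cO=\{a\in\cK:\ell_*(1,a)=0\}$ is a ring. It contains $k$ and every sequence of $S$-integers belonging to $\cK$. By the ultrametric inequality,
\begin{equation}\label{eq:monotone}
\ell_*(b_1,\ldots,b_q)\le\ell_*(a_1,\ldots,a_t)\quad\text{if $b_1,\ldots,b_q\in\cO a_1+\cdots+\cO a_t$}.
\end{equation}
Hence $\ell_*(a_1,\ldots,a_t)$ depends only on the $k$-span $E$ of the $a_i$, and we denote it also by $\ell_*(E)$. If $E\subset\cO$, then $\ell_*(E)\le0$. The definition of the height gives
\begin{equation}\label{eq:small}
a\in\cO\ \text{ and }\ \ell_v(a)\le0\ \text{ for all $v\in S$}\quad\Longrightarrow\quad a\in k.
\end{equation}
Finally, let $a,b\in\cK^*$ be sequences of rational integers, and assume that $\ell_v(a)=0$ for every finite place $v$ in $S$. These places then contribute nothing to the greatest common divisor in the limit, so that
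\begin{equation}\label{eq:gcd}
\lim_\omega\frac{\log\gcd(a_j,b_j)}{N_j}=-\ell_*(a,b).
\end{equation}

Our Diophantine tool is the Subspace Theorem \cite[Theorem 7.2.2]{BG06}. For each $v\in S$, let $L_{v,1},\ldots,L_{v,t}$ be linearly independent linear forms in $t\ge2$ variables over $K$, and let $\eps>0$. Write $|\bx|_v=\max_i|x_i|_v$ and $H(\bx)=\prod_v|\bx|_v$. Then the non-zero solutions $\bx\in K^t$ of
$$
\prod_{v\in S}\prod_{i=1}^t\frac{|L_{v,i}(\bx)|_v}{|\bx|_v}<H(\bx)^{-t-\eps}
$$
lie in finitely many proper subspaces of $K^t$. The next lemma is a form of the Subspace Theorem with moving targets of Ru and Vojta \cite{RV97}. We recall the usual argument in our notation.

\begin{lemma}\label{lem:subspace}
Let $E\subset\cK$ be a $k$-vector space of finite dimension $t\ge1$. For each $v\in S$, let $B_v$ be a basis of $E$. Then
\begin{equation}\label{eq:subspace}
\sum_{v\in S}\sum_{b\in B_v}\ell_v(b)+t\,\ell_*(E)\ge0.
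\end{equation}
In particular, the double sum is non-negative when $E\subset\cO$.
\end{lemma}

\begin{proof}
We first prove \eqref{eq:subspace} when $E$ is a $K$-vector space with basis $a_1,\ldots,a_t$ and the $B_v$ are $K$-bases. For $t=1$ it is the product formula. For $t\ge2$, write the elements of $B_v$ as linear forms in $a_1,\ldots,a_t$. Since the $a_i$ are linearly independent over $K$, the point $\ba_j=(a_{1,j},\ldots,a_{t,j})$ avoids any given finite union of proper subspaces for almost all $j$. Hence, for almost all $j$,
$$
\sum_{v\in S}\sum_{b\in B_v}\log|b_j|_v+t\sum_{v\notin S}\log|\ba_j|_v\ge-\eps\log H(\ba_j).
$$
We divide by $N_j$, take the limit, and let $\eps$ tend to $0$.

Now let $a_1,\ldots,a_t$ be a $k$-basis of $E$. Let $C_q\subset k$ be the $K$-span of the products of at most $q$ coordinates, in this basis, of elements of the $B_v$. Its dimension $c_q$ grows at most polynomially in $q$, so $\liminf c_{q+1}/c_q=1$. The $K$-space $\sum_iC_{q+1}a_i$ has dimension $tc_{q+1}$. For each $v$, it contains the $tc_q$ independent elements $cb$, where $b\in B_v$ and $c$ runs through a basis of $C_q$. Complete them to a basis with elements of the form $c'a_i$, where $c'\in k^*$. The first case gives
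$$
c_q\sum_{v\in S}\sum_{b\in B_v}\ell_v(b)+t(c_{q+1}-c_q)\sum_{v\in S}\max_i\ell_v(a_i)+tc_{q+1}\ell_*(E)\ge0.
$$
It remains to divide by $c_q$ and to let $q$ tend to infinity along a suitable sequence.
\end{proof}

Let $\Gamma\subset\cK^*$ be a finitely generated group of sequences of $S$-units, and let $R=k[\Gamma]\subset\cO$. The group $\Gamma/(\Gamma\cap k^*)$ is torsion-free. We choose $u_1,\ldots,u_\rho$ in $\Gamma$ lifting a basis of it and write $\bu^{\ba}=u_1^{a_1}\cdots u_\rho^{a_\rho}$ for $\ba\in\Z^\rho$. These monomials span $R$ over $k$, and
\begin{equation}\label{eq:units}
\sum_{v\in S}\ell_v(\bu^{\ba})=0,\qquad\bu^{\ba}\notin k\ \text{ if $\ba\ne0$}.
\end{equation}

\begin{definition}\label{def:tower}
A \emph{tower} is a tuple $(x_1,\ldots,x_s)$ of elements of $\cO$, with $s\ge0$, such that for every $i$ and every $v\in S$ there exists $W_{v,i}\in R[x_1,\ldots,x_{i-1}]$ with
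$$
\ell_v(x_i-W_{v,i})\le0.
$$
The tower is \emph{reduced} if $x_i\notin R[x_1,\ldots,x_{i-1}]$ for every $i$.
\end{definition}

\begin{example}\label{ex:tower}
Let $(U_n)_{n\ge0}$ be a real recurrence and let $m=(m_j)$ be a sequence of positive integers with $m_j\le N_j$. Assume that $K$ contains the roots and the coefficients of the recurrence, that every conjugate $\gamma$ of a root is an $S$-unit, and that $\gamma^m=(\gamma^{m_j})$ lies in $\Gamma$. Since $m\in k$, the sequence $\sigma(U_m)=(\sigma(U_{m_j}))$ lies in $R$ for every $\sigma\in\Gal(K/\Q)$. Let $x=(x_j)$ be a sequence of rational integers with $|x_j-U_{m_j}|\le e^{o(N_j)}$. By \eqref{eq:conj},
\begin{equation}\label{eq:near}
\begin{aligned}
\ell_{v(\sigma)}(x-\sigma(U_m))&\le0\quad\text{for every $\sigma\in\Gal(K/\Q)$},\\
\ell_v(x)&\le0\quad\text{for every finite $v\in S$}.
\end{aligned}
\end{equation}
Thus any tuple of sequences obtained in this way is a tower, with all the $W_{v,i}$ in $R$ and with $W_{v,i}=0$ at the finite places. Whenever we refer to this example, we take $K$, $S$, and $\Gamma$ large enough for all the recurrences and indices involved.
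\end{example}

Given a tower, consider the unique factorization domain
$$
\cA=k[T_1^{\pm1},\ldots,T_\rho^{\pm1},X_1,\ldots,X_s]
$$
and the homomorphism of $k$-algebras $\ev:\cA\to\cO$ sending $T_i$ to $u_i$ and $X_i$ to $x_i$. Lift $W_{v,i}$ to an element $\widetilde W_{v,i}$ of $k[\bT^{\pm1},X_1,\ldots,X_{i-1}]$, taken in $k[\bT^{\pm1}]$ if $W_{v,i}\in R$ and equal to $0$ if $W_{v,i}=0$. Put $Y_{v,i}=X_i-\widetilde W_{v,i}$. For each $v\in S$, the products $\bT^{\ba}\bY_v^{\bb}$, with $\ba\in\Z^\rho$ and $\bb\in\Z_{\ge0}^s$, form a $k$-basis of $\cA$. We call them the \emph{$v$-monomials}, and we give $\bT^{\ba}\bY_v^{\bb}$ the weight $\ell_v(\bu^{\ba})$. For $P\in\cA$, let $w_v(P)$ be the largest weight of a $v$-monomial occurring in $P$, with $w_v(0)=-\infty$. Then
\begin{equation}\label{eq:w}
\begin{gathered}
\ell_v(\ev P)\le w_v(P),\qquad w_v(PQ)=w_v(P)+w_v(Q),\\
w_v(\partial P/\partial X_s)\le w_v(P).
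\end{gathered}
\end{equation}
The second relation holds because the weights define a grading of the domain $\cA$. The third holds because $\partial/\partial X_s$ sends $Y_{v,s}$ to $1$ and annihilates the $T_i$ and the other $Y_{v,i}$.

\begin{theorem}\label{thm:free}
For every reduced tower, the following assertions hold.
\begin{itemize}
\item[(i)] The map $\ev$ is injective.
\item[(ii)] We have $\ell_v(\ev P)=w_v(P)$ for every $P\in\cA$ and every $v\in S$.
\item[(iii)] If $F,G\in\cA$ are non-zero and coprime, then $\ell_*(\ev F,\ev G)=0$.
\end{itemize}
\end{theorem}

For $s=0$, assertions (i) and (ii) are essentially Evertse's results on sums of $S$-units \cite{Ev84}, and (iii) is essentially the gcd theorem of \cite{CZ05,Le19,GW20}. Our proof of (iii) follows the method of these papers. The use of a different conjugate at each archimedean place, as in \eqref{eq:near}, comes from \cite{CZ04}. To pass to $s\ge1$ we need the following lemma.

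\begin{lemma}\label{lem:unit}
Assume that the tower is reduced. If $P\in\cA$ is non-zero and $\sum_{v\in S}w_v(P)\le0$, then $P=c\,\bT^{\ba}$ for some $c\in k^*$ and $\ba\in\Z^\rho$.
\end{lemma}

\begin{proof}
By \eqref{eq:units}, multiplying $P$ by an element $c\,\bT^{\ba}$ does not change $\sum_vw_v(P)$. We use induction on $s$.

If $s=0$, we may assume that the monomial $1$ occurs in $P$. Then every $w_v(P)$ is non-negative, hence zero. If $\bT^{\ba}$ occurs in $P$, then $\bu^{\ba}\in k$ by \eqref{eq:small}, and so $\ba=0$.

If $s\ge1$, write $P=F_pX_s^p+\cdots+F_0$, where $F_p\ne0$ and the $F_i$ do not involve $X_s$. Differentiating $p$ times gives $w_v(F_p)\le w_v(P)$. The induction hypothesis therefore applies to $F_p$, and we may assume that $F_p=1$. Again every $w_v(P)$ is non-negative, hence zero. If $p\ge1$, differentiating $p-1$ times gives $w_v(pX_s+F_{p-1})\le0$ for every $v\in S$. By \eqref{eq:w} and \eqref{eq:small}, the element $px_s+\ev F_{p-1}$ lies in $k$. Then $x_s\in R[x_1,\ldots,x_{s-1}]$, which is excluded. Thus $p=0$ and $P=1$.
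\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Give $\bT^{\ba}\bX^{\bb}$ the degree $\sum_i|a_i|+\sum_id_ib_i$, where the positive integers $d_1,\ldots,d_s$ are chosen successively so that every monomial of every $\widetilde W_{v,i}$ has degree at most $d_i$. Let $\cA_D$ be the span of the monomials of degree at most $D$, so that $\cA_D\cA_{D'}\subset\cA_{D+D'}$. For $v\in S$, the set
$$
M_{v,D}=\Bigl\{\bT^{\ba}\bY_v^{\bb}:\ \sum_i|a_i|+\sum_id_ib_i\le D\Bigr\}
$$
is contained in $\cA_D$ and has $\dim\cA_D$ elements, so it is a basis of $\cA_D$. By the symmetry $\ba\mapsto-\ba$, the weights of its elements add up to $0$. This remains true if we keep only the elements for which $b_s$ is at most a given bound.

Order $M_{v,D}$ totally by increasing weight, breaking ties arbitrarily. The weight $w_v$ of a non-zero element of $\cA_D$ is then that of its leading $v$-monomial. By Gaussian elimination, every subspace of $\cA_D$ has a basis whose leading $v$-monomials are distinct. We call it a \emph{$v$-echelon basis}.

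\medskip

We prove (i) by induction on $s$. Let $s=0$, and suppose that $P$ is a non-zero element of the kernel with the least possible number $t$ of monomials. Then $t\ge2$, the images of these monomials span a space of dimension $t-1$, and any $t-1$ of them form a basis. For each $v\in S$, omit one of maximal weight. Lemma~\ref{lem:subspace} and \eqref{eq:units} give $-\sum_vw_v(P)\ge0$, which contradicts Lemma~\ref{lem:unit}.

Let $s\ge1$. By induction, $\ev$ is injective on $\cA'=k[\bT^{\pm1},X_1,\ldots,X_{s-1}]$. Suppose that its kernel in $\cA=\cA'[X_s]$ is not zero. This kernel is a prime ideal which meets $\cA'$ trivially. By Gauss's lemma, it is generated by a single polynomial $P$, of degree $p\ge1$ in $X_s$. Fix $D$ with $P\in\cA_D$, and let $E$ be the space of elements of $\cA_D$ of degree at most $p$ in $X_s$. The $v$-monomials in $M_{v,D}$ with $b_s\le p$ form a basis of $E$, of total weight $0$. The kernel of $\ev$ on $E$ is $PE'$, where
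$$
E'=\{Q\in\cA':PQ\in E\}\ni1.
$$
For each $v\in S$, choose a basis $B_v$ of $E'$ such that $PB_v$ is a $v$-echelon basis of $PE'$. The $v$-monomials in $E$ which are not leading monomials of elements of $PB_v$ are sent by $\ev$ to a basis of $\ev(E)$. Their total weight is $-\sum_{Q\in B_v}w_v(PQ)$. Lemma~\ref{lem:subspace} for $\ev(E)$ and \eqref{eq:w} therefore give
$$
\dim E'\cdot\sum_{v\in S}w_v(P)+\sum_{v\in S}\sum_{Q\in B_v}w_v(Q)\le0.
$$
Since $\ev$ is injective on $E'$, Lemma~\ref{lem:subspace} for $\ev(E')$ shows that the double sum is non-negative. Hence $\sum_vw_v(P)\le0$. This contradicts Lemma~\ref{lem:unit}, and (i) is proved.

\medskip

To prove (ii), let $P\ne0$ belong to $\cA_D$ and let $v\in S$. In the basis $M_{v,D}$, replace the leading $v$-monomial of $P$ by $P$. At every other place $v'$ of $S$, keep the basis $M_{v',D}$. By (i), these are sent to bases of $\ev(\cA_D)$, and Lemma~\ref{lem:subspace} gives $\ell_v(\ev P)-w_v(P)\ge0$. The reverse inequality is in \eqref{eq:w}.

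\medskip

To prove (iii), put $\nu=\rho+s$, let $I$ be the ideal $(F,G)$, and set $E=I\cap\cA_D$. Below, the implied constants do not depend on $D$. No prime ideal of height one contains $I$, so $\cA/I$ is zero or has Krull dimension at most $\nu-2$. The space $\cA_D$ is spanned by products of at most $D$ of the generators $T_i^{\pm1}$, $X_i$. By the theory of the Hilbert function, $E$ has codimension $O(D^{\nu-2})$ in $\cA_D$. On the other hand $\dim\cA_D\gg D^\nu$, so $\dim E\gg D^\nu$ for large $D$.

For each $v\in S$, let $B_v$ be a $v$-echelon basis of $E$. Its leading monomials exhaust $M_{v,D}$, apart from $O(D^{\nu-2})$ elements whose weights are $O(D)$. Since $M_{v,D}$ has total weight $0$, we get
$$
\sum_{v\in S}\sum_{P\in B_v}w_v(P)=O(D^{\nu-1}).
$$
By (i) and Lemma~\ref{lem:subspace}, it follows that $\ell_*(\ev(E))\ge-O(1/D)$. Moreover, \eqref{eq:monotone} gives
$$
\ell_*(\ev(E))\le\ell_*(\ev F,\ev G)\le0.
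$$
Letting $D$ tend to infinity, we obtain (iii).
\end{proof}

From now on we identify $R$ with $k[\bT^{\pm1}]$ and, for a reduced tower, $\cA$ with $R[X_1,\ldots,X_s]$. We need to know when the towers of Example~\ref{ex:tower} are reduced. The first lemma shows that the only obstructions are linear.

\begin{lemma}\label{lem:linear}
Let $(x_1,\ldots,x_s,y)$ be a tower in which all the $W_{v,i}$ lie in $R$. If $(x_1,\ldots,x_s)$ is reduced and $y\in R[x_1,\ldots,x_s]$, then $y\in R+kx_1+\cdots+kx_s$.
\end{lemma}

\begin{proof}
Write $y=\ev G$ with $G\in R[X_1,\ldots,X_s]$. Theorem~\ref{thm:free}~(ii) gives $w_v(G-W_{v,s+1})\le0$ for every $v\in S$. Since all the $W_{v,i}$ lie in $R$, the last inequality of \eqref{eq:w} holds for each of the variables $X_i$. Hence $w_v(\partial G/\partial X_i)\le0$ for all $v$ and $i$. By \eqref{eq:small} and Theorem~\ref{thm:free}~(i), each $\partial G/\partial X_i$ is an element of $k$.
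\end{proof}

The second lemma is a variant of the Galois-theoretic conclusions obtained in \cite{CZ04,KMN19} for power sums which are exponentially close to integers.

\begin{lemma}\label{lem:exceptional}
In the setting of Example~\ref{ex:tower}, assume that $\lim_\omega m_j/N_j>0$. If some element $x$ of $R$ satisfies \eqref{eq:near}, then $(U_n)_{n\ge0}$ is exceptional.
\end{lemma}

\begin{proof}
Let $L$ be the number of roots of unity in $K$. There is $r\in\{0,\ldots,L-1\}$ such that $m=Lt+r$ for a sequence of non-negative integers $t=(t_j)$, and $\lim_\omega t_j/N_j>0$. Let $\Omega$ be the set of $L$-th powers of the conjugates of the roots, and write
$$
U_{Ln+r}=\sum_{\gamma\in\Omega}P_\gamma(n)\gamma^n\qquad(n\ge0),
$$
where some of the polynomials $P_\gamma$ may be zero. The quotient of two distinct elements of $\Omega$ is an $L$-th power in $K$ other than $1$, so it is not a root of unity and has positive height. Consequently the elements $\gamma^t$, $\gamma\in\Omega$, are $k^*$-multiples of distinct monomials $\bu^{\ba}$. Let $c_\gamma\in k$ be the coefficient of $\gamma^t$ in $x$.

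Let $\gamma\in\Omega$ satisfy $|\gamma|>1$ and let $\sigma\in\Gal(K/\Q)$. Then $\ell_{v(\sigma)}(\sigma(\gamma)^t)>0$. By \eqref{eq:near} and Theorem~\ref{thm:free}~(ii) with $s=0$, the coefficient of $\sigma(\gamma)^t$ in $x-\sigma(U_m)$ is zero. That is,
\begin{equation}\label{eq:coeff}
c_{\sigma(\gamma)}=\sigma(P_\gamma)(t)\quad\text{whenever $|\gamma|>1$}.
\end{equation}
A polynomial over $K$ is determined by its value at $t$, because $\lim_\omega t_j=\infty$. Hence, if $|\gamma|>1$ and $P_\gamma\ne0$, then $c_\gamma\ne0$. In that case Theorem~\ref{thm:free}~(ii) gives $\ell_v(\gamma^t)\le\ell_v(x)\le0$ for every finite $v\in S$, so the $S$-unit $\gamma$ is an algebraic integer.

Let $\Omega'$ be the set of numbers $\gamma'=\sigma(\gamma)$ with $|\gamma|>1$ and $P_\gamma\ne0$, and put $Q_{\gamma'}=\sigma(P_\gamma)$. By \eqref{eq:coeff}, this polynomial depends only on $\gamma'$, and it equals $P_{\gamma'}$ if $|\gamma'|>1$. The sum $\sum_{\gamma'\in\Omega'}Q_{\gamma'}(n)\gamma'^n$ is invariant under $\Gal(K/\Q)$ and its roots are algebraic integers. It is therefore of the form $A_n/q$, where $(A_n)_{n\ge0}$ is a recurrence of integers. All the roots of $(U_{Ln+r}-A_n/q)_{n\ge0}$ have modulus at most $1$, as required.
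\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second inequality in the theorem means that $h(y/x)\le\eps N$. Suppose that the theorem fails for some $\eps>0$. For every $j\ge1$, we find positive integers $m_j,n_j$ with $N_j=\max\{m_j,n_j\}\ge j$ and non-zero integers $x_j,y_j$ such that
$$
|x_j-U_{m_j}|\le e^{N_j/j},\qquad|y_j-V_{n_j}|\le e^{N_j/j},\qquad\gcd(x_j,y_j)>e^{\eps N_j},
$$
and such that $h(y_j/x_j)>\eps N_j$ or $y_j=V_{n_j}$. By Example~\ref{ex:tower}, the pair $(x,y)$ is a tower. The last condition implies that
\begin{equation}\label{eq:alternative}
y/x\notin k\quad\text{or}\quad y\in R.
\end{equation}

Since $|x_j|>e^{\eps N_j}$ and $(U_n)_{n\ge0}$ grows at most exponentially, we have $\lim_\omega m_j/N_j>0$. Lemma~\ref{lem:exceptional} shows that $x\notin R$, so the tower $(x)$ is reduced. By Theorem~\ref{thm:free}~(ii), we have $\ell_v(x)=w_v(X_1)=0$ for every finite $v\in S$. Then \eqref{eq:gcd} gives
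\begin{equation}\label{eq:large}
\ell_*(x,y)\le-\eps.
\end{equation}

If $y\notin R[x]$, then $(x,y)$ is reduced, and Theorem~\ref{thm:free}~(iii) applied to $X_1$ and $X_2$ contradicts \eqref{eq:large}. Hence $y\in R[x]$, and Lemma~\ref{lem:linear} gives $y=cx+z$ with $c\in k$ and $z\in R$. If $z\ne0$, then $X_1$ and $cX_1+z$ are coprime in $R[X_1]$, and Theorem~\ref{thm:free}~(iii) contradicts \eqref{eq:large} again. Therefore $y=cx$ with $c\in k^*$. Since $x\notin R$, both alternatives in \eqref{eq:alternative} fail. This contradiction proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:powers} and Corollary~\ref{cor:quotient}}\label{sec:3}

Corollary~\ref{cor:quotient} follows from Theorem~\ref{thm:powers}~(i) with any $\eps<\log\alpha$.

Before proving the theorem, we check that the recurrence $(\xi\alpha^n)_{n\ge0}$ is exceptional if and only if the pair $(\xi,\alpha)$ is. If the pair is exceptional, we take for $A_n/q$ the trace of $\xi\alpha^{Ln+r}$ from $\Q(\alpha^L)$ to $\Q$. Conversely, assume that the roots of $(\xi\alpha^{Ln+r}-A_n/q)_{n\ge0}$ have modulus at most $1$. Then $\alpha^L$ is the only root of $(A_n)_{n\ge0}$ of modulus greater than $1$, and its coefficient is $q\xi\alpha^r$. The roots of a recurrence of integers are algebraic integers, by Fatou's lemma, and its terms are permuted by $\Gal(\overline\Q/\Q)$. It follows that $\alpha^L$ is a Pisot or a Salem number, and that every automorphism fixing $\alpha^L$ fixes $\xi\alpha^r$.

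\begin{proof}[Proof of Theorem~\ref{thm:powers}]
By symmetry, we may assume that $(\xi,\alpha)$ is not exceptional. Suppose that there are distinct pairs $(m_j,n_j)$, $j\ge1$, such that $x_j=\fl{\xi\alpha^{m_j}}$ and $y_j=\fl{\eta\beta^{n_j}}$ satisfy $\gcd(x_j,y_j)>e^{\eps N_j}$, where $N_j=\max\{m_j,n_j\}$. We place ourselves in the setting of Example~\ref{ex:tower}. Theorem~\ref{thm:main}, applied with arbitrarily small positive numbers in place of $\eps$, shows that $c=y/x$ lies in $k^*$. The element
$$
z=\eta\beta^n-c\,\xi\alpha^m=(\eta\beta^n-y)+c\,(x-\xi\alpha^m)
$$
of $R$ satisfies $\ell_{v_0}(z)\le0$. On the other hand $\ell_{v_0}(\alpha^m)>0$, because $x_j>e^{\eps N_j}$. By Theorem~\ref{thm:free}~(ii), the monomial $\bu^{\ba}$ proportional to $\alpha^m$ does not occur in $z$. Since $\eta\beta^n$ is also proportional to a monomial, this forces $z=0$. Consequently,
\begin{equation}\label{eq:ratio}
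\frac{\eta\beta^{n_j}}{\xi\alpha^{m_j}}\in\Q\ \text{ for almost all $j$},\qquad\lim_\omega\frac{h(\beta^{n_j}\alpha^{-m_j})}{N_j}=0.
\end{equation}

If $m_j=n_j$ for every $j$, then \eqref{eq:ratio} shows that the positive number $\beta/\alpha$ has height zero. Thus $\alpha=\beta$, and $\xi/\eta$ is rational. This proves (i).

If $\alpha$ and $\beta$ are multiplicatively independent, then their images under the logarithmic embedding of the $S$-units are linearly independent over $\mathbb R$. Hence $h(\beta^{n_j}\alpha^{-m_j})\gg N_j$, which contradicts \eqref{eq:ratio}. This proves (ii).
\end{proof}

\section{Proof of Theorems~\ref{thm:poly} and~\ref{thm:nested}, and concluding remarks}\label{sec:4}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Suppose that the conclusion fails along an increasing sequence $n=(n_j)$, and take $N_j=n_j$. By Example~\ref{ex:tower}, the sequences $x_i=(\fl{\alpha_i^{n_j}})$ form a tower. We claim that it is reduced.

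If it is not, let $i$ be the least index with $x_i\in R[x_1,\ldots,x_{i-1}]$. By Lemma~\ref{lem:linear}, there are $c_1,\ldots,c_i$ in $k$, with $c_i=1$, such that $z=c_1x_1+\cdots+c_ix_i$ lies in $R$. We have
$$
\ell_{v_0}(z-c_1\alpha_1^n-\cdots-c_i\alpha_i^n)\le0.
$$
No quotient of two of the numbers $\alpha_1,\ldots,\alpha_i$ is a root of unity, so $\alpha_1^n,\ldots,\alpha_i^n$ are proportional to distinct monomials. As $\ell_{v_0}(\alpha_i^n)>0$, Theorem~\ref{thm:free}~(ii) shows that $\alpha_i^n$ occurs in $z$ with coefficient $1$. Since $\alpha_i$ is not an algebraic integer, there is a finite place $v\in S$ with $|\alpha_i|_v>1$. Theorem~\ref{thm:free}~(ii) now gives $\ell_v(z)>0$. But $\ell_v(z)\le0$, because $x_1,\ldots,x_i$ are sequences of integers. This proves the claim.

By Theorem~\ref{thm:free}~(i), the elements $\ev F$ and $\ev G$ are non-zero. By (ii), we have $\ell_v(\ev F)=w_v(F)=0$ for every finite $v\in S$. The polynomials $F$ and $G$ remain coprime in $\cA$, so (iii) and \eqref{eq:gcd} give
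$$
\lim_\omega\frac{\log\gcd(F(\bx_{n_j}),G(\bx_{n_j}))}{n_j}=0.
$$
Thus the conclusion holds for almost all $j$, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
Suppose that the inequality fails along an increasing sequence $n=(n_j)$, and take $N_j=n_j$. Let $x_j=\fl{U_{n_j}}$, and let $y_j$ be an integer nearest to $V_{n_j}x_j^d$. Choose $K$, $S$, and $\Gamma$ as in Example~\ref{ex:tower} for both recurrences. By Lemma~\ref{lem:exceptional}, the tower $(x)$ is reduced. By \eqref{eq:conj},
\begin{equation}\label{eq:strict}
\ell_{v(\sigma)}\bigl(y-\sigma(V_n)x^d\bigr)<0\quad\text{for every $\sigma\in\Gal(K/\Q)$},
\end{equation}
and $\ell_v(y)\le0$ for every finite $v\in S$. Hence $(x,y)$ is a tower, with $W_{v_0,2}=V_nx^d$. If it were reduced, Theorem~\ref{thm:free}~(ii) would give $\ell_{v_0}(y-V_nx^d)=w_{v_0}(Y_{v_0,2})=0$, contrary to \eqref{eq:strict}. Therefore $y=G(x)$ for some $G\in R[X_1]$.

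Theorem~\ref{thm:free}~(ii) for the tower $(x)$ gives
$$
w_{v(\sigma)}\bigl(G-\sigma(V_n)X_1^d\bigr)<0,\qquad w_v(G)\le0,
$$
for every $\sigma$ and every finite $v\in S$. Differentiate $d+1$ times. By \eqref{eq:w} and \eqref{eq:small}, the element $G^{(d+1)}(x)$ lies in $k$, and $\ell_{v_0}$ is negative on it, so it is zero. By Theorem~\ref{thm:free}~(i), the polynomial $G^{(d+1)}$ is zero, and $z=G^{(d)}/d!$ lies in $R$. Differentiating $d$ times, we get $\ell_{v(\sigma)}(z-\sigma(V_n))<0$ for every $\sigma$, and $\ell_v(z)\le0$ for every finite $v\in S$. By Lemma~\ref{lem:exceptional}, the recurrence $(V_n)_{n\ge0}$ is exceptional, a contradiction.
\end{proof}

The multipliers in Theorem~\ref{thm:powers} cannot be arbitrary real numbers. Let $1<\alpha<\beta$. For each $n$, the set of $\eta\ge1$ such that $\fl{\alpha^n}$ divides $\fl{\eta\beta^n}$ contains open intervals spaced at most $(\alpha/\beta)^n$ apart. By Baire's theorem, there is a dense set of real numbers $\eta\ge1$ for which this divisibility holds for infinitely many $n$.

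Our method gives nothing below the scale $e^{\eps n}$. In particular, it does not answer the following question.

\begin{question}
Are $\fl{(3/2)^n}$ and $\fl{(5/2)^n}$ coprime for infinitely many $n$?
\end{question}

\end{document}
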